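\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sv}{\mathsf v}
\newcommand{\sV}{\mathsf V}
\newcommand{\be}{\mathbf e}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}

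\title[ELSV-type formulas for the whole Family III]{ELSV-type formulas with $\Omega$-classes for the whole Family III of weighted double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Family III of weighted double Hurwitz numbers depends on a rational function $R$ and a constant $\alpha$. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin found an ELSV-type formula for the case $R=1+z^r$, $\alpha=1$. We prove explicit ELSV-type formulas for every member of the family, in all genera, for all ramification profiles, and without genericity assumptions. For a polynomial $R$ of degree $r$ we use the class $\Omega^{r,r}$. For a rational $R$ of degree $r$ we use a version of this class on the moduli space of stable maps to $\PP$. In both cases $r$ is independent of the genus and of the profile.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
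\tableofcontents

\section{Introduction}

An \emph{ELSV-type formula}~\cite{ELSV} expresses Hurwitz numbers of all genera $g$ and all profiles $\mu=(\mu_1,\dots,\mu_n)$ through one fixed system of cohomology classes. This paper concerns \emph{Family III} of weighted double Hurwitz numbers $h^{(g)}_\mu$, introduced in~\cite{ABDKS24}. Its members are labeled by a rational function $R$ with $R(0)=1$ and a constant $\alpha$. Generic members satisfy \emph{logarithmic topological recursion} (LogTR) on the curve
\begin{equation}\label{eq:curve}
x=\log z-\alpha(R(z)-1),\qquad y=\log R(z).
\end{equation}

Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite[Theorem~4.2]{ABDKS26} derived an ELSV-type formula for $R=1+z^r$, $\alpha=1$ and $n\ge3$. Their argument uses that $x$ is then exactly the function that governs the $\Omega$-classes. We remove the restrictions on $R$, $\alpha$ and $n$.

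\begin{description}
\item[Polynomial $R$ (Theorem~\ref{thm:poly})] If $\deg R\le r$, all numbers $h^{(g)}_\mu$ are expressed through integrals of $\Omega^{r,r}$, with an explicit hypergeometric series inserted at additional marked points. The formula of~\cite{ABDKS26} is a special case.
\smallskip
\item[Rational $R$ (Theorem~\ref{thm:rat})] This is our main result, and it covers the whole family. For a generic rational $R$ of degree $r$ the form $dx$ has $2r$ zeros, while the cohomological field theory $\Omega^{r,r}$ has rank $r$. We double the rank by giving the $\Omega$-class the target $\PP$. For example, for $R=1/(1-z^r)$ and $n\ge2$ the theorem reads
\[
h^{(g)}_\mu=e^{-\alpha|\mu|}\sum_{d\ge0}(r\alpha)^d\int_{\oM_{g,n}(\PP,d)}\Omega_{g,n,d}(-\mu_1,\dots,-\mu_n)\prod_{i=1}^n\frac{\ev_i^*[\mathrm{pt}]}{1-\frac{\mu_i}{r}\psi_i}.
\]
The same class serves all rational functions of degree at most $r$. On relative stable maps it also serves all weights $\sum_k\alpha_k(e^{k\theta}-1)$ in place of the weight $\alpha(e^\theta-1)$ of Family III (Theorem~\ref{thm:weights}).
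\end{description}

\begin{remark}
As in~\cite{ABDKS26}, integrals of genus lower than $g$ contribute to $h^{(g)}_\mu$ in general. In Theorem~\ref{thm:rat} they are absent when $1/R$ is a polynomial. For other $R$ we can avoid them only by letting $r$ grow with $|\mu|$, see Remark~\ref{rem:onegenus}.
\end{remark}

\subsection{Some background}

\subsubsection{Context of deformations of spectral curves}
The curve of the Johnson--Pandharipande--Tseng formula~\cite{JPT} was deformed in~\cite{BDKLM} to obtain an ELSV-type formula for ordinary double Hurwitz numbers. Borot, Karev and Lewa\'nski~\cite{BKL} extended the method to further families governed by the original topological recursion. Theorem~\ref{thm:poly} combines this idea with the recomputation of LogTR in terms of blobs~\cite{BS,ABDKS24,ABDKS26}. Its limit $\epsilon=0$ is the formula of~\cite{BDKLM}.

\subsubsection{Context of sums over partitions}
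The proof of Theorem~\ref{thm:rat} does not use topological recursion. We write both sides as the same sum over $r$-tuples of partitions. The geometric inputs are the Gromov--Witten/Hurwitz correspondence~\cite{OP} and Chiodo's formula~\cite{Chiodo} in the presence of a target~\cite{Tseng,JPPZ,CH}. Similar deformations of the Plancherel measure occur in gauge theory~\cite{NO}, for local curves~\cite{BP}, and for local gerbes~\cite{RZ}.

\subsection{Organization of the paper}
Section~\ref{sec:family} recalls Family III. Sections~\ref{sec:poly} and~\ref{sec:rat} treat polynomial and rational $R$, respectively. Appendix~\ref{app:box} contains the combinatorial computation needed for Theorem~\ref{thm:rat}, and Appendix~\ref{app:T} evaluates the insertion of Theorem~\ref{thm:poly}.

\subsection{Notation}
\begin{itemize}
\item $\set n=\{1,\dots,n\}$, and $|\nu|$ is the sum of the entries of a tuple $\nu$.
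\item $\delta_{r|k}$ is $1$ if $r$ divides $k$, and $0$ otherwise.
\item $[u^k]$ extracts a coefficient, and $[\,\cdot\,]_+$ discards negative powers of $\psi$.
\item $\varsigma(u)=e^{u/2}-e^{-u/2}$ and $\cS(u)=\varsigma(u)/u$.
\item $c_\square$ is the content of a box (column minus row), and $\hk$ is the product of all hook lengths of a partition or a tuple of partitions.
\end{itemize}

\section{Family III and logarithmic topological recursion}\label{sec:family}

\begin{definition}[\cite{ABDKS24,ABDKS26}]
Let $R=1+\sum_{j\ge1}R_jz^j$, and let $\mathsf s_\lambda$ be the Schur functions written in power sums. Put
\begin{equation}\label{eq:Z}
Z=\sum_\lambda \mathsf s_\lambda(p)\,\mathsf s_\lambda(p')\exp\Bigl(\alpha\sum_{\square\in\lambda}\bigl(\cS(\hbar)e^{\hbar c_\square}-1\bigr)\Bigr),
\qquad p'_k=\frac{k\,[z^k]\log R}{\varsigma(k\hbar)}.
\end{equation}
The numbers of \emph{Family III} are $h^{(g)}_\mu=[\hbar^{2g-2+n}]\,\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_n}}\log Z\big|_{p=0}$.
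\end{definition}

We impose none of the genericity conditions of~\cite{ABDKS26}.

\begin{lemma}\label{lem:polynomial}
The number $h^{(g)}_\mu$ is a polynomial in $\alpha,R_1,R_2,\dots$. It has degree at most $2g-2+n+|\mu|$ in $\alpha$, and it is homogeneous of weight $|\mu|$ if $R_j$ has weight $j$.
\end{lemma}

\begin{proof}
The variable $p'_k$ is a polynomial of weight $k$ in the $R_j$ with a simple pole in $\hbar$, and the exponent in~\eqref{eq:Z} is $\alpha\cdot O(\hbar)$.
\end{proof}

Let $x,y$ be as in~\eqref{eq:curve}, let $X_i=e^{x(z_i)}$, and put
\[
\omega^{(g)}_n=\sum_\mu h^{(g)}_\mu\prod_{i=1}^n dX_i^{\mu_i}+\delta_{g,0}\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\]

\begin{theorem}[{\cite[Theorem~3.6]{ABDKS26}}]\label{thm:logTR}
Assume that $R$ is rational and non-constant with simple finite zeros and poles, and that the zeros of $dx$ are simple and are not zeros of $R$. Then $\omega^{(0)}_1=y\,dx$, $\omega^{(0)}_2=B\coloneqq dz_1dz_2/(z_1-z_2)^2$, and the other $\omega^{(g)}_n$ are rational. They have the following properties.
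\begin{itemize}
\item[(L)] Near a zero of $dx$, with deck transformation $z\mapsto\bar z$, the expressions
\begin{gather*}
\frac1{dx}\Bigl(\omega^{(g)}_{n+1}(z,z_{\set n})+\omega^{(g)}_{n+1}(\bar z,z_{\set n})\Bigr),\\
\frac1{dx^2}\Bigl(\omega^{(g-1)}_{n+2}(z,\bar z,z_{\set n})+\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=\set n}}\omega^{(g_1)}_{|J_1|+1}(z,z_{J_1})\,\omega^{(g_2)}_{|J_2|+1}(\bar z,z_{J_2})\Bigr)
\end{gather*}
are holomorphic in $z$.
\item[(P)] For $2g-2+n>0$ the differential $\omega^{(g)}_n-\delta_{n,1}[\hbar^{2g}]\bigl(\cS(\hbar\partial_x)^{-1}y\bigr)dx$ has poles only at the zeros of $dx$.
\end{itemize}
\end{theorem}

We use this theorem only for polynomial $R$ and $\alpha\ne0$. Property (P) restates the logarithmic projection property. Indeed, the subtracted form has the prescribed principal parts at the zeros of $R$. It is regular at the poles of $dx$, being a multiple of $d(\partial_x^{2g-1}y)$.

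\section{ELSV-type formula for polynomial \texorpdfstring{$R$}{R}}\label{sec:poly}

\subsection{The classical formula}
Fix $r\ge1$. For $a_1,\dots,a_n\in\set r$ let $\cL$ be the universal $r$-th root of $\omega_{\log}^{\otimes r}(-\sum a_ix_i)$, and let $\pi_!$ be the derived push-forward from the universal curve. The class $\Omega^{r,r}_{g,n}(a_1,\dots,a_n)$ is the push-forward of $c(-\pi_!\cL)$ to $\oM_{g,n}$. It vanishes unless $r$ divides $\sum a_i$.

Let $e_1,\dots,e_r$ be a basis of a vector space. Indices of the vectors $e_a$ and arguments of $\Omega$ are read modulo $r$. Define a multilinear bracket and two abbreviations by
\begin{gather*}
\langle\psi^{k_1}e_{a_1},\dots,\psi^{k_n}e_{a_n}\rangle_g=\int_{\oM_{g,n}}\Omega^{r,r}_{g,n}(a_1,\dots,a_n)\prod_{i=1}^n\psi_i^{k_i},\\
\sv_\mu=\frac{e_{-\mu}}{1-\frac\mu r\psi},\qquad \gamma(\mu)=\frac{(\mu/r)^{\lfloor\mu/r\rfloor}}{\lfloor\mu/r\rfloor!}.
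\end{gather*}
In the unstable cases we use the usual conventions
\begin{equation}\label{eq:unstable}
\langle\sv_\mu\rangle_0=\frac{r\,\delta_{r|\mu}}{\mu^2},\qquad
\langle\sv_\mu,f(\psi)e_b\rangle_0=\delta_{r|\mu-b}\,\frac{f(-r/\mu)}{\mu}.
\end{equation}

Let $\mathring\omega^{(g)}_n$ be the differentials of the original topological recursion for $x_0=\log\zeta-\zeta^r/r$, $y_0=\zeta^r$. They satisfy (L), and the stable ones have poles only at the $r$-th roots of unity. By~\cite{JPT,LPSZ}, in the normalization of~\cite[Remark~4.1]{ABDKS26}, the stable ones are
\begin{equation}\label{eq:LPSZ}
\mathring\omega^{(g)}_n=\sum_{a_i,k_i}\langle\psi^{k_1}e_{a_1},\dots,\psi^{k_n}e_{a_n}\rangle_g\prod_{i=1}^n d\xi_{a_i,k_i}(\zeta_i),\qquad
\xi_{a,k}=\Bigl(\frac{\partial_{x_0}}r\Bigr)^k\frac{\zeta^{r-a}}{1-\zeta^r}.
\end{equation}
In the coordinate $X=e^{x_0}$ we have
\begin{equation}\label{eq:xi}
\sum_{a,k}\psi^ke_a\,d\xi_{a,k}=\sum_{\mu\ge1}\gamma(\mu)\,\sv_\mu\,dX^\mu.
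\end{equation}
Thus the expansion coefficients of $\mathring\omega^{(g)}_n$ are $\prod_i\gamma(\mu_i)\,\langle\sv_{\mu_1},\dots,\sv_{\mu_n}\rangle_g$. With~\eqref{eq:unstable}, this also holds for $\mathring\omega^{(0)}_1$ and for $\mathring\omega^{(0)}_2-dX_1dX_2/(X_1-X_2)^2$.

\subsection{The formula}
We parametrize polynomials of degree $r$ by
\[
R=1+\epsilon P,\qquad P=z^r+\sum_{j=1}^{r-1}P_jz^j,\qquad \alpha=\frac1{r\epsilon}.
\]
For $K\ge0$ put $\be_K=e_K\prod_{0<j<K,\ r|K-j}(1+j\psi/r)$. Define
\begin{align}\label{eq:I}
I&=\sum_{k,m\ge0}\frac{(-\epsilon)^k}{m!\,(-\psi)^m}\sum_{\nu\in\set{r-1}^m}P_{\nu_1}\cdots P_{\nu_m}\,\be_{|\nu|}\prod_{i=1}^k\Bigl(1+\Bigl(\frac{|\nu|}r-m+i\Bigr)\psi\Bigr),\\
\label{eq:T}
T&=\psi e_r-\Bigl[\frac{\psi\,I}{\cS(r\epsilon\hbar/\psi)}\Bigr]_+.
\end{align}
Then $T$ is a power series in $t=(\epsilon,P_1,\dots,P_{r-1})$ without constant term. Its coefficients are polynomials in $\psi$ and $\hbar^2$.

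\begin{theorem}\label{thm:poly}
For all $g\ge0$, $n\ge1$ and all $\mu$ we have, as power series in $t$,
\begin{equation}\label{eq:poly}
\epsilon^{2g-2+n}h^{(g)}_\mu=\prod_{i=1}^n\gamma(\mu_i)\sum_{g_0=0}^g[\hbar^{2(g-g_0)}]\sum_{m\ge0}\frac1{m!}\bigl\langle\sv_{\mu_1},\dots,\sv_{\mu_n},\underbrace{T,\dots,T}_m\bigr\rangle_{g_0}.
\end{equation}
\end{theorem}

By Lemma~\ref{lem:polynomial} this series terminates, and taking $P$ monic loses nothing. To allow a leading coefficient $P_r$, possibly zero, multiply each monomial of weight $K$ in $P_1,\dots,P_{r-1}$ by $P_r^{(|\mu|-K)/r}$. Hence~\eqref{eq:poly} gives $h^{(g)}_\mu$ for all $\alpha$ and all polynomials $R$ of degree at most $r$.

\begin{proof}
Theorem~\ref{thm:logTR} applies for small $t$ with $\epsilon\ne0$. Multiply $\omega^{(g)}_n$ by $\epsilon^{2g-2+n}$, keeping the notation, and put
\[
x=\log z-\frac Pr,\qquad y=\frac{\log(1+\epsilon P)}{\epsilon},\qquad \tilde y=\frac1{\cS(\epsilon\hbar\partial_x)}\,y.
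\]
Then (L) holds, and (P) holds with the subtracted form $[\hbar^{2g}]\tilde y\,dx$.

Change the variable by $x(z)=x_0(\zeta)$, which preserves $X$, and expand in $t$ at fixed $\zeta$. Let $\Delta=(P-z^r)/r$, and let $\nabla\vartheta=d(\vartheta/dx_0)$ for a $1$-form $\vartheta$. Since $x=x_0-\Delta$, Lagrange inversion gives
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\tilde y\,dx-y_0\,dx_0=\frac1{\cS(\epsilon\hbar\nabla)}\sum_{m\ge0}\frac{\nabla^m}{m!}\Bigl(\Delta^m y\,dx\big|_{z=\zeta}\Bigr)-y_0\,dx_0.
\end{equation}
So $\Phi$ vanishes at $t=0$. Moreover $\Phi=d\phi$, where the Taylor coefficients of $\phi$ are rational with poles only at the roots of unity and at $\infty$. For a form of this kind let $\Phi_+$ be its polynomial part, and put
\[
\vartheta*\Phi=\sum_{p^r=1}\res_{\zeta=p}\phi\,\vartheta,\qquad \cT(\Phi)=\sum_{b,k}(d\xi_{b,k}*\Phi)\,\psi^ke_b.
\]
We use two lemmas, proved in Section~\ref{sec:recomp} and Appendix~\ref{app:T}.

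\begin{lemma}\label{lem:recomp}
With the convention $\mathring\omega^{(0)}_2*\Phi=\Phi_+$, for every $n\ge1$ we have
\begin{equation}\label{eq:recomp}
\sum_{g\ge0}\hbar^{2g}\omega^{(g)}_n=\sum_{g,m\ge0}\frac{\hbar^{2g}}{m!}\,\mathring\omega^{(g)}_{n+m}\,({*}\Phi)^m.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:T}
We have $\cT(\zeta^{j-1}d\zeta)=\be_j$ for $j\ge1$, and $\cT(\Phi)=T$.
\end{lemma}

Expand~\eqref{eq:recomp} in the $X_i$. By~\eqref{eq:LPSZ} and~\eqref{eq:xi}, the stable terms and the terms with $m=0$ give the corresponding terms of~\eqref{eq:poly}.

It remains to show that $\Phi_+=\sum_\mu\gamma(\mu)\langle\sv_\mu,T\rangle_0\,dX^\mu$. The residue theorem gives $\cT(\Phi)=\cT(\Phi_+)$, so it is enough to consider the form $d(\zeta^j/j)$. By Lagrange inversion, $[X^\mu]\zeta^j$ vanishes unless $M=(\mu-j)/r$ is an integer, and then
\[
[X^\mu]\frac{\zeta^j}j=\frac1\mu\frac{(\mu/r)^M}{M!}=\frac{\gamma(\mu)}\mu\prod_{0<i<j,\ r|j-i}\Bigl(1-\frac i\mu\Bigr)=\gamma(\mu)\langle\sv_\mu,\be_j\rangle_0.
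\]
Here all expressions are zero for $M<0$. This proves the theorem.
\end{proof}

\begin{remark}
Let $P=z^r$. By Appendix~\ref{app:T}, $\epsilon I=e_r\sum_k\psi^k\xi_{r,k}|_{\zeta^r=-1/\epsilon}$, so the coefficients of $T$ are rational in $\epsilon$. For $\epsilon=1/r$ and $\hbar$ replaced by $r\hbar$, the series $T$ becomes $F(\psi)e_r/C$ in the notation of~\cite{ABDKS26}, see Proposition~B.1 there. Pushing~\eqref{eq:poly} forward to $\oM_{g_0,n}$ by~\cite[Lemma~4.3]{ABDKS26} and then setting $\epsilon=1/r$, $P_r=r$, we recover~\cite[Theorem~4.2]{ABDKS26}.
\end{remark}

\begin{remark}
For $r=g=1$ and $\mu=(1)$, the terms $g_0=1$ and $g_0=0$ of~\eqref{eq:poly} are $\frac{\epsilon}{24(1+\epsilon)}$ and $-\frac{\epsilon^3}{24(1+\epsilon)}$. Their sum is $\epsilon(1-\epsilon)/24$, in agreement with~\eqref{eq:Z}. Note that the pole cancels at $\epsilon=-1$, where the zero of $R$ meets the zero of $dx$.
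\end{remark}

\subsection{Proof of Lemma~\ref{lem:recomp}}\label{sec:recomp}
Consider systems $\{\omega^{(g)}_n\}$ of power series in $t$ whose coefficients are rational differentials in $\zeta_1,\dots,\zeta_n$. Call such a system \emph{admissible} if
\begin{enumerate}
\item[(a)] it equals $\{\mathring\omega^{(g)}_n\}$ at $t=0$;
\item[(b)] it satisfies (L) for the function $x_0$, coefficientwise in $t$;
\item[(c)] the coefficients of $\omega^{(g)}_n-\delta_{n,1}[\hbar^{2g}](y_0dx_0+\Phi)-\delta_{g,0}\delta_{n,2}B(\zeta_1,\zeta_2)$ have poles only at the roots of unity.
\end{enumerate}
We show that there is at most one admissible system and that both sides of~\eqref{eq:recomp} are admissible.

\smallskip\noindent\emph{Uniqueness.}
Suppose that two admissible systems differ. Take a monomial in $t$ of least degree at which they do. Among the differences of its coefficients, take a nonzero one, $\vartheta$, with the least $2g-2+n$. Subtracting the equations (L), we find in the first variable
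\[
\vartheta(\zeta)+\vartheta(\bar\zeta)=O(dx_0),\qquad y_0(\bar\zeta)\vartheta(\zeta)+y_0(\zeta)\vartheta(\bar\zeta)=O(dx_0).
\]
Since $y_0(\zeta)-y_0(\bar\zeta)$ has a simple zero, $\vartheta$ is regular at the roots of unity. By (c) it is a holomorphic form on $\PP$. Hence it vanishes, a contradiction.

\smallskip\noindent\emph{The right hand side.}
Properties (a) and (c) are clear. For (b), write (L) for $\mathring\omega$ with $m$ additional variables. Integrate each of them against $\phi/2\pi\mathrm i$ over small circles around the roots of unity, keeping $\zeta$ and $\bar\zeta$ inside. On a stable differential this operation is ${*}\Phi$. On $B(\zeta,\cdot)$ it gives minus the residue at infinity, which is $\Phi_+(\zeta)$. Summation over $g$ and $m$ with the weights $\hbar^{2g}/m!$ yields (b).

\smallskip\noindent\emph{The left hand side.}
We first work in the coordinate $z$. Let $\mathcal Q$ be the sum of the terms in the second bracket of (L) that do not contain $\omega^{(0)}_1$. At a zero of $dx$, a stable $\omega^{(g)}_{n+1}$ has the same principal part as $\mathcal Q/\bigl((y(z)-y(\bar z))dx\bigr)$. By induction, the differentials in (P) are rational, with denominators that are products of powers of $r-z_iP'(z_i)$, and with coefficients holomorphic in $t$ in a full neighborhood of $0$. By continuity (L) and (P) hold for $\epsilon=0$ too. This gives (a).

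Let $\mathcal U\subset\PP$ be the complement of arbitrarily small discs around the roots of unity. Writing $z=\zeta e^v$, the equation $x(z)=x_0(\zeta)$ becomes
\[
\frac{rv-P(\zeta e^v)+\zeta^r}{r(1-\zeta^r)}=0.
\]
Its left hand side is holomorphic for $\zeta\in\mathcal U$, including $\zeta=\infty$, and its $v$-derivative at $v=0$, $t=0$ is $1$. So for small $t$ the map $\zeta\mapsto z$ is a holomorphic embedding of $\mathcal U$ close to the identity, and the Taylor coefficients of $v$ are rational. Hence the Taylor coefficients of the differentials in (P), and those of $B(z_1,z_2)-B(\zeta_1,\zeta_2)$, are rational and regular on $\mathcal U$. This is (c).

Finally, the expressions in (L) are invariant under $z\mapsto\bar z$. They are therefore holomorphic functions of $(x,t)$ for $x$ in a fixed disc around a critical value of $x_0$. Their Taylor coefficients in $t$ at fixed $x$ are holomorphic in this disc. On an annulus around the root of unity, the change of variable preserves $x$ and commutes with the deck transformations. This proves (b) and the lemma.\qed

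\section{ELSV-type formula for rational \texorpdfstring{$R$}{R}}\label{sec:rat}

\subsection{\texorpdfstring{$\Omega$}{Omega}-classes with a target}
Consider stable maps $f\colon C\to\PP$ of degree $d$ together with an $r$-th root $\cL$ of $\omega_{\log}^{\otimes r}(-\sum a_ix_i)$, where $a_i\in\set r$. If $r$ divides $\sum a_i$, their moduli space has degree $r^{2g-1}$ over $\oM_{g,n}(\PP,d)$ and carries the pull-back of the virtual class. Otherwise it is empty.

\begin{definition}
The class $\Omega_{g,n,d}(a_1,\dots,a_n)$ is the push-forward to $\oM_{g,n}(\PP,d)$ of the virtual class capped with $c(\sV)$, where
\[
\sV=\pi_!\bigl(\cL\otimes f^*\mathcal O(1)\bigr)-\pi_!\cL.
\]
\end{definition}

Let $H\in H^2(\PP)$ be the class of a point. For $\varphi_i\in H^*(\PP)$ put
\[
\langle\varphi_1\psi^{k_1}e_{a_1},\dots,\varphi_n\psi^{k_n}e_{a_n}\rangle_{g,d}=\int_{\oM_{g,n}(\PP,d)}\Omega_{g,n,d}(a_1,\dots,a_n)\prod_{i=1}^n\psi_i^{k_i}\ev_i^*\varphi_i.
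\]
This bracket is set to zero if $d=0$ and $2g-2+n\le0$.

\subsection{The formula}
Write
\[
R=\frac AD,\qquad A=1+\sum_{j=1}^rA_jz^j,\qquad D=1+\sum_{j=1}^{r-1}D_jz^j-z^r,\qquad \log A=\sum_{k\ge1}\ell_kz^k.
\]
Define
\begin{align}\label{eq:tau}
\tau&=\sum_{a=1}^r\tau_ae_a=-\sum_{m\ge1}\frac1{m!}\sum_{\nu\in\set{r-1}^m}D_{\nu_1}\cdots D_{\nu_m}\,e_{|\nu|}\prod_{i=1}^{m-1}\Bigl(\frac{|\nu|}r-i\Bigr),\\
\label{eq:U}
U&=\tau+\sum_{k\ge1}\frac{\ell_k}{\cS(k\hbar)}\,H\sv_{-k},\qquad
\beta_k=\frac{r\,\delta_{r|k}}{k^2}+\frac{\tau_k}k+\frac{\ell_k}{k\,\cS(k\hbar)}.
\end{align}
The index of $\tau_k$ is read modulo $r$. Note that $\tau_r=0$, since the product in~\eqref{eq:tau} vanishes when $r$ divides $|\nu|$.

\begin{theorem}\label{thm:rat}
For all $g\ge0$, $n\ge1$ and all $\mu$ we have, as power series in $\alpha$, $A_j$ and $D_j$,
\begin{multline}\label{eq:rat}
e^{\alpha|\mu|}h^{(g)}_\mu=\delta_{n,1}[\hbar^{2g}]\beta_{\mu_1}\\
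+\sum_{g_0=0}^g[\hbar^{2(g-g_0)}]\sum_{d,m\ge0}\frac{(r\alpha)^d}{m!}\bigl\langle H\sv_{\mu_1},\dots,H\sv_{\mu_n},\underbrace{U,\dots,U}_m\bigr\rangle_{g_0,d}.
\end{multline}
\end{theorem}

Give $A_j$ and $D_j$ the weight $j$. By Lemma~\ref{lem:polynomial}, the polynomial $h^{(g)}_\mu$ is read off from the finitely many terms with $d\le2g-2+n+|\mu|$ and of weight $K\le|\mu|$. To allow any coefficient $D_r$ of $z^r$ in $D$, multiply the terms of weight $K$ by $(-D_r)^{(|\mu|-K)/r}$. Hence~\eqref{eq:rat} gives $h^{(g)}_\mu$ for every $\alpha$ and every rational $R$ of degree at most $r$. Multiple zeros, multiple poles and a pole at infinity are all allowed.

\begin{proof}
We work over $\mathbb C(\!(\hbar)\!)$. Let $\rho=e^{2\pi\mathrm i/r}$ and $q=e^\hbar$. Substituting $z=\rho^{-j}s^{1/r}$ turns $D(z)=0$ into $s=1+\sum_{k<r}D_k\rho^{-jk}s^{k/r}$. Lagrange inversion for $\log s$ then gives
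\begin{equation}\label{eq:roots}
D=\prod_{j=1}^r(1-b_jz),\qquad b_j=\rho^je^{\sigma_j/r},\qquad \sigma_j=\sum_{a=1}^r\rho^{-ja}\tau_a,\qquad \sum_{j=1}^r\sigma_j=0.
\end{equation}

Let $\eta=(\eta^1,\dots,\eta^r)$ be an $r$-tuple of partitions. For a box in the $j$-th diagram put $w_\square=b_jq^{c_\square}$. Let $\eta^+$ and $\eta^-$ be the sets of addable and removable boxes of $\eta$. Define
\[
\mathsf p_k(\eta)=\frac{k\ell_k+\sum_jb_j^k}{\varsigma(k\hbar)}+\varsigma(k\hbar)\sum_{\square\in\eta}w_\square^k,\qquad
\Pi(\eta,\square)=\frac{\prod_{\square'\in\eta^-}(1-w_{\square'}/w_\square)}{\prod_{\square'\in\eta^+\setminus\square}(1-w_{\square'}/w_\square)},
\]
where $\square\in\eta^+$ in the second formula. Note that $\mathsf p(\emptyset)=p'$.

Let $\widetilde Z$ be $Z$ with $p_k$ replaced by $e^{\alpha k}p_k$, and let
\[
\cZ(\mathbf t)=\exp\sum_{g,d,m\ge0}\frac{\hbar^{2g-2}(r\alpha)^d}{m!}\langle\underbrace{\mathbf t,\dots,\mathbf t}_m\rangle_{g,d}.
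\]
We write $\propto$ for equality up to an invertible factor independent of $p$. The next two lemmas are proved in Sections~\ref{sec:hurwitzside} and~\ref{sec:gwside}.

\begin{lemma}\label{lem:hurwitzside}
Summing over all chains $\emptyset=\eta_0\subset\dots\subset\eta_N$ with $\eta_i=\eta_{i-1}+\square_i$, we have
\[
\widetilde Z\propto\sum\frac1{N!}\prod_{i=1}^N\frac{\alpha\,A(1/w_{\square_i})\,\Pi(\eta_{i-1},\square_i)}{\hbar^2\cS(\hbar)}\;\exp\Bigl(\sum_{k\ge1}\frac{p_k\,\mathsf p_k(\eta_N)}k\Bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:gwside}
There is a function $\Lambda(\eta)$ such that, for formal variables $t_k$ with $k\in\mathbb Z\setminus\{0\}$,
\begin{gather}\label{eq:gwside}
\cZ\Bigl(\tau+\sum_kt_kH\sv_k\Bigr)=\sum_\eta\Bigl(\frac\alpha{r\hbar^2}\Bigr)^{|\eta|}\frac{e^{\Lambda(\eta)}}{\hk(\eta)^2}\exp\Bigl(\sum_kt_k\,\mathsf m_k(\eta)\Bigr),\\
\notag
\mathsf m_k(\eta)=\frac{\sum_jb_j^k}{k\hbar\,\varsigma(k\hbar)}-\frac1{\hbar^2}\Bigl(\frac{r\,\delta_{r|k}}{k^2}+\frac{\tau_k}k\Bigr)+\cS(k\hbar)\sum_{\square\in\eta}w_\square^k.
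\end{gather}
It satisfies
\begin{equation}\label{eq:step}
e^{\Lambda(\eta+\square)-\Lambda(\eta)}=\frac r{\cS(\hbar)}\,\frac{\hk(\eta+\square)}{\hk(\eta)}\,\Pi(\eta,\square).
\end{equation}
\end{lemma}

By~\eqref{eq:step}, the product in Lemma~\ref{lem:hurwitzside} telescopes. There are $N!/\hk(\eta)$ chains ending at $\eta$. Therefore
\begin{equation}\label{eq:common}
\widetilde Z\propto\sum_\eta\Bigl(\frac\alpha{r\hbar^2}\Bigr)^{|\eta|}\frac{e^{\Lambda(\eta)}}{\hk(\eta)^2}\prod_{\square\in\eta}A(1/w_\square)\;\exp\Bigl(\sum_{k\ge1}\frac{p_k\,\mathsf p_k(\eta)}k\Bigr).
\end{equation}
In~\eqref{eq:gwside} put $t_{-k}=\ell_k/\cS(k\hbar)$ and $t_k=\hbar p_k$ for $k\ge1$. The first substitution produces $\prod_\square A(1/w_\square)$, up to a factor independent of $\eta$. For the second we use $\mathsf p_k/k=\hbar\,\mathsf m_k+\beta_k/\hbar$. Comparison with~\eqref{eq:common} gives
\[
\widetilde Z\propto\exp\Bigl(\frac1\hbar\sum_{k\ge1}\beta_kp_k\Bigr)\;\cZ\Bigl(U+\hbar\sum_{k\ge1}p_kH\sv_k\Bigr).
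\]
Taking the logarithm and differentiating in $p_{\mu_1},\dots,p_{\mu_n}$ at $p=0$, we obtain~\eqref{eq:rat}.
\end{proof}

\begin{remark}\label{rem:onegenus}
If $A=1$, then $U=\tau$ depends neither on $\hbar$ nor on $\psi$, and only $g_0=g$ contributes. Every power series $R$ with $R(0)=1$ agrees modulo $z^{r+1}$ with the reciprocal of a polynomial of degree at most $r$. So for $r\ge|\mu|$ every $h^{(g)}_\mu$ is expressed through integrals of genus $g$ alone.
\end{remark}

\begin{remark}
The terms of weight $K>|\mu|$ in~\eqref{eq:poly} and~\eqref{eq:rat} must cancel. This gives vanishing relations for $\Omega$-integrals, by the mechanism of~\cite{BDKLM,BKL}.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:hurwitzside}}\label{sec:hurwitzside}
The operator $\cE_0(\hbar)$ of~\cite[Section~2]{OP} has the standard bosonic form
\[
\cE=\frac1{\varsigma(\hbar)}[w^0]\exp\Bigl(\sum_{k\ge1}\frac{\varsigma(k\hbar)}kp'_kw^{-k}\Bigr)\exp\Bigl(\sum_{k\ge1}\varsigma(k\hbar)w^k\partial_{p'_k}\Bigr),
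\]
where the $p'_k$ are now independent variables. It multiplies $\mathsf s_\lambda(p')$ by $1/\varsigma(\hbar)+\varsigma(\hbar)\sum_{\square\in\lambda}q^{c_\square}$. By the Cauchy identity,
\begin{equation}\label{eq:ZE}
\widetilde Z\propto e^{\alpha\cE/\hbar}\exp\Bigl(\sum_k\frac{p_kp'_k}k\Bigr)\Big|_{p'=\mathsf p(\emptyset)}.
\end{equation}

For a single partition $\lambda$, induction on the number of boxes gives
\begin{equation}\label{eq:corners}
1+\varsigma(u)^2\sum_{\square\in\lambda}e^{uc_\square}=\sum_{\square\in\lambda^+}e^{uc_\square}-\sum_{\square\in\lambda^-}e^{uc_\square}.
\end{equation}
In particular $|\lambda^+|=|\lambda^-|+1$, and the contents of $\lambda^+$ and of $\lambda^-$ have equal sums. By~\eqref{eq:corners}, at $p'=\mathsf p(\eta)$ the first exponential in $\cE$ is the expansion at $w=\infty$ of
\[
A(1/w)\,\frac{\prod_{\square\in\eta^-}(1-w_\square/w)}{\prod_{\square\in\eta^+}(1-w_\square/w)}.
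\]
This function has at most simple poles, at the distinct points $w_\square$ with $\square\in\eta^+$. Its value at $w=0$ is $A_r/\prod_j(-b_j)=-A_r$. At $w=w_\square$ the second exponential shifts $\mathsf p(\eta)$ to $\mathsf p(\eta+\square)$. So for every polynomial $F(p')$ the residue theorem gives
\begin{equation}\label{eq:Estep}
\varsigma(\hbar)\,(\cE F)(\mathsf p(\eta))=-A_rF(\mathsf p(\eta))+\sum_{\square\in\eta^+}A(1/w_\square)\,\Pi(\eta,\square)\,F(\mathsf p(\eta+\square)).
\end{equation}
The scalar $-A_r$ does not depend on $\eta$, so it contributes only an overall factor to~\eqref{eq:ZE}. Iterating~\eqref{eq:Estep} proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:gwside}}\label{sec:gwside}
Let $\mathbf t=\tau+\sum_{a,k}t_{a,k}H\psi^ke_a$ and $\partial_{a,k}=\partial/\partial t_{a,k}$. Let $\cZ_{\mathbf c}$ be $\cZ(\mathbf t)$ with $c(\sV)$ replaced by $\exp(\sum_{m\ge1}c_m\,m!\ch_m\sV)$. Then $\cZ$ corresponds to $c_m=(-1)^{m-1}/m$.

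\smallskip\noindent\emph{The case $\mathbf c=0$.}
The degree of the space of roots is $r^{2g-2}\sum_j\rho^{-j\sum a_i}$. Hence $\cZ_0$ is the product over $j\in\set r$ of Gromov--Witten potentials of $\PP$, with genus parameter $r\hbar$ and with $e_a$ replaced by $\rho^{-ja}$. By~\eqref{eq:roots}, $\tau$ becomes $\sigma_j$ times the unit class.

By~\cite{OP}, the disconnected stationary invariants of $\PP$ are
\[
\bigl\langle H\psi^{k_1},\dots,H\psi^{k_n}\bigr\rangle^\bullet_d=\sum_{|\lambda|=d}\frac1{\hk(\lambda)^2}\prod_{i=1}^n[u^{k_i+1}]\Bigl(\frac1{\varsigma(u)}+\varsigma(u)\sum_{\square\in\lambda}e^{uc_\square}\Bigr),
\]
with the genus determined by $2g-2+2d=\sum k_i$. By the string equation, the insertions of the unit class multiply the series in parentheses by an exponential. Thus
\begin{equation}\label{eq:Z0}
\cZ_0=\sum_\eta\Bigl(\frac\alpha{r\hbar^2}\Bigr)^{|\eta|}\frac1{\hk(\eta)^2}\exp\Bigl(\frac1{r\hbar}\sum_{a,k}t_{a,k}[u^{k+1}]E_a(u)\Bigr),
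\end{equation}
where
\begin{align}
\notag E^j(u)&=e^{\sigma_ju}\Bigl(\frac1{\varsigma(r\hbar u)}+\varsigma(r\hbar u)\sum_{\square\in\eta^j}e^{r\hbar uc_\square}\Bigr),\\
\label{eq:Ea} E_a(u)&=\sum_{j=1}^r\rho^{-ja}E^j(u)=\frac{\delta_{r|a}}{\hbar u}+\frac{\tau_{-a}}\hbar+O(u).
\end{align}

\smallskip\noindent\emph{Dependence on $\mathbf c$.}
We use Chiodo's Grothendieck--Riemann--Roch formula with a target~\cite{Chiodo,Tseng,JPPZ,CH}. Tensoring with $f^*\mathcal O(1)$ multiplies its integrand by $1+H$. So for $m\ge1$
\begin{multline}\label{eq:GRR}
m!\ch_m\sV=B_m(1)\,\pi_*\bigl(H\,c_1(\omega_{\log})^m\bigr)-\sum_iB_m\bigl(\tfrac{a_i}r\bigr)\psi_i^{m-1}\ev_i^*H\\
+\frac r2\sum_{a=1}^rB_m\bigl(\tfrac ar\bigr)\,j_{a*}\Bigl(H\sum_{k+l=m-2}(\psi')^k(-\psi'')^l\Bigr).
\end{multline}
Here $B_m$ are the Bernoulli polynomials, and $j_a$ is the boundary map for a node whose branches have indices $a$ and $-a$.

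We translate~\eqref{eq:GRR} into a differential equation as in~\cite{FP,CG,Tseng}. The class $\sV$ is compatible with forgetting a point of index $r$, so the first term inserts $H\psi^me_r$. There are no unstable corrections, since $\oM_{0,3}(\PP,0)$ and $\oM_{1,1}(\PP,0)$ have virtual dimension $1$. The second term acts only on the insertions $\tau$, because $H^2=0$. On a boundary divisor, $\ch\sV$ is the sum of the corresponding classes of the normalization, up to a multiple of $H$ at the node. That multiple is killed by the factor $H$ in the third term, and $H$ times the class of the diagonal is $H\otimes H$. Therefore $\partial_{c_m}\cZ_{\mathbf c}=\cD_m\cZ_{\mathbf c}$, where
\[
\cD_m=B_m(1)\partial_{r,m}-\sum_{a=1}^rB_m\bigl(\tfrac ar\bigr)\tau_a\partial_{a,m-1}+\frac{r\hbar^2}2\sum_{a=1}^rB_m\bigl(\tfrac ar\bigr)\sum_{k+l=m-2}(-1)^l\partial_{a,k}\partial_{-a,l}.
\]

These operators have constant coefficients in the variables $t_{a,k}$. So each summand of~\eqref{eq:Z0} is an eigenfunction, and the eigenvalue of $\cD_m$ is
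\begin{equation}\label{eq:eigen}
\Lambda_m(\eta)=-\frac1{2r}\sideset{}{'}\sum_{a=1}^rB_m\bigl(\tfrac ar\bigr)[u^m]E_a(u)E_{-a}(-u)+\frac{\delta_{m,1}}{2r\hbar}[u^2]E_r(u).
\end{equation}
The prime means that the term $(m,a)=(1,r)$ is omitted. To check~\eqref{eq:eigen}, use~\eqref{eq:Ea} and $B_m(1-s)=(-1)^mB_m(s)$. The products containing a coefficient of $u^{-1}$ give the first term of $\cD_m$, those containing a coefficient of $u^0$ give the second, and the others give the third. For $m=1$ the first term is the last summand of~\eqref{eq:eigen} instead, and we use $\tau_r=0$.

Hence $\cZ$ is obtained by multiplying each summand of~\eqref{eq:Z0} by $e^{\Lambda(\eta)}$, where $\Lambda=\sum_m(-1)^{m-1}\Lambda_m/m$. This sum converges formally, since $\Lambda_m$ is homogeneous of degree $m$ in $\hbar,\sigma_1,\dots,\sigma_r$. The insertion $H\sv_k$ acts on the summand by
\[
\frac1{r\hbar}\sum_{l\ge0}\Bigl(\frac kr\Bigr)^l[u^{l+1}]E_{-k}(u)=\frac1{k\hbar}\Bigl(E_{-k}\bigl(\tfrac kr\bigr)-\frac{r\,\delta_{r|k}}{k\hbar}-\frac{\tau_k}\hbar\Bigr)=\mathsf m_k(\eta).
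\]
This proves~\eqref{eq:gwside}. Identity~\eqref{eq:step} is proved in Appendix~\ref{app:box}.\qed

\subsection{More general weights}
For a partition $\kappa$, let $\langle\cdots\rangle_{g,\kappa}$ be the bracket defined with stable maps to $\PP$ relative to $\infty$, with unordered profile $\kappa$. The points over $\infty$ have index $r$.

\begin{theorem}\label{thm:weights}
Replace the exponent in~\eqref{eq:Z} by $\sum_{k\ge1}\alpha_k\sum_\square(\cS(k\hbar)e^{k\hbar c_\square}-1)$. Then~\eqref{eq:rat} holds with $\alpha=\sum_k\alpha_k$ on the left, and with $\sum_\kappa\prod_i(r\alpha_{\kappa_i})\langle\cdots\rangle_{g_0,\kappa}$ in place of $\sum_d(r\alpha)^d\langle\cdots\rangle_{g_0,d}$.
\end{theorem}

\begin{proof}
It suffices to show that in both~\eqref{eq:gwside} and~\eqref{eq:common} one factor $(\alpha/\hbar)^{|\eta|}/\hk(\eta)$ gets replaced by $\prod_j\mathsf s_{\eta^j}(\alpha_1/\hbar,\alpha_2/\hbar,\dots)$.

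For~\eqref{eq:Z0} this is the relative correspondence~\cite[Theorem~1]{OP}. It replaces one factor $1/\hk(\lambda)$ by $[p_\kappa]\mathsf s_\lambda$, with the genus determined by $2g-2+|\kappa|+\ell(\kappa)=\sum k_i$. Formula~\eqref{eq:GRR} remains valid, as it is pulled back from the Picard stack~\cite{CH}. Each of its terms contains $H$, so it involves only points and nodes mapped to $0\in\PP$. There the relative virtual class obeys the same forgetting and splitting rules as the absolute one: the correction in the relative splitting formula~\cite{ABPZ} comes from nodes over $\infty$. So the operators $\cD_m$ are unchanged, which settles~\eqref{eq:gwside}.

In~\eqref{eq:ZE} the operator $\alpha\cE$ becomes $\sum_k\alpha_k\cE^{(k)}/k$, where $\cE^{(k)}$ is $\cE$ with $k\hbar$ in place of $\hbar$. Put
\[
W_\eta=\frac{e^{\Lambda(\eta)-\Lambda(\emptyset)}}{(r\hbar)^{|\eta|}\hk(\eta)}\prod_{\square\in\eta}A(1/w_\square),\qquad F_\eta=W_\eta\,F(\mathsf p(\eta)).
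\]
We claim that
\begin{equation}\label{eq:MN}
(\cE^{(k)}F)_\eta=\frac{(-A_r)^k}{\varsigma(k\hbar)}F_\eta+\sum_{\eta'}\pm F_{\eta'},
\end{equation}
where $\eta'$ is obtained by adding a rim hook of length $k$ to one of the $\eta^j$, with the Murnaghan--Nakayama sign. For $k=1$ this follows from~\eqref{eq:Estep} and~\eqref{eq:step}.

Both sides of~\eqref{eq:MN} are polynomial in $A$. So it is enough to take $A=\prod_j(1-b_jq^{-N_j}z)$ with all $N_j$ large. Then $\mathsf p(\eta)$ consists of the power sums of the $N=\sum N_j$ numbers $b_jq^{\eta^j_i-i+1/2}$, $i\le N_j$. Let $\mathsf a$ be the Vandermonde determinant in $N$ variables, and let $\mathsf T_i$ multiply the $i$-th variable by $q$. By the bialternant formula, on symmetric polynomials in $N$ variables
\[
\cE^{(k)}=\frac{q^{-kN}}{\varsigma(k\hbar)}+\mathsf a^{-1}\sum_{i=1}^N\bigl(q^{1/2-N}\mathsf T_i\bigr)^k\,\mathsf a.
\]
This gives~\eqref{eq:MN} for all $k$, with $q^{(1/2-N)|\eta|}\mathsf a(\eta)/\mathsf a(\emptyset)$ in place of $W_\eta$. The case $k=1$ shows that the two normalizations agree, because evaluations at distinct points are linearly independent.

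By~\eqref{eq:MN}, up to a scalar $\cE^{(k)}$ acts as multiplication by $\sum_jp_k^{(j)}$ acts on the products $\prod_j\mathsf s_{\eta^j}(p^{(j)})$. The Cauchy identity now gives the required form of~\eqref{eq:common}.
\end{proof}

\appendix

\section{Adding a box}\label{app:box}

Here we prove~\eqref{eq:step}. For $i,j\in\set r$ define a linear functional on Laurent series in $u$ by
\[
L_{ij}=\frac1r\sum_{m\ge1}\frac{(-1)^m}m\sideset{}{'}\sum_{a=1}^rB_m\bigl(\tfrac ar\bigr)\rho^{(j-i)a}\,[u^m].
\]
It satisfies $L_{ij}(F(u))=L_{ji}(F(-u))$. By~\eqref{eq:eigen},
\begin{equation}\label{eq:Lambda}
\Lambda=\frac12\sum_{i,j}L_{ij}\bigl(E^i(u)E^j(-u)\bigr)+\frac1{2r\hbar}[u^2]E_r(u).
\end{equation}

Let $v=\rho^{j-i}e^{-s/r}$. The generating series of the Bernoulli polynomials gives
\[
s\partial_sL_{ij}(e^{su})=\frac1r\sum_{a=1}^r\rho^{(j-i)a}\Bigl(\frac{s\,e^{-as/r}}{1-e^{-s}}-1\Bigr)+\frac s{2r}=\frac sr\,\frac v{1-v}-\delta_{i,j}+\frac s{2r}.
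\]
Hence $L_{ij}(e^{su})=\log G_{ij}(s)$, where
\[
G_{ij}(s)=e^{s/2r}\frac{1-v}{1-\rho^{j-i}}\quad(i\ne j),\qquad G_{ii}(s)=e^{s/2r}\frac{1-v}{s/r}=\cS(s/r).
\]

For a box in the $j$-th diagram put $s_\square=\sigma_j+r\hbar c_\square$, so that $w_\square=\rho^je^{s_\square/r}$. Adding a box $\square$ to $\eta^i$ adds $\varsigma(r\hbar u)e^{s_\square u}$ to $E^i(u)$. So~\eqref{eq:Lambda} increases by
\[
\sum_jL_{ij}\bigl(e^{s_\square u}\varsigma(r\hbar u)E^j(-u)\bigr)-\frac12L_{ii}\bigl(\varsigma(r\hbar u)^2\bigr)+\frac{s_\square}2.
\]
The middle term equals $-\log\cS(\hbar)$. We evaluate the first term by~\eqref{eq:corners} and obtain
\[
e^{\Lambda(\eta+\square)-\Lambda(\eta)}=\frac{e^{s_\square/2}}{\cS(\hbar)}\prod_{j=1}^r\frac{\prod_{\square'\in(\eta^j)^-}G_{ij}(s_\square-s_{\square'})}{\prod_{\square'\in(\eta^j)^+}G_{ij}(s_\square-s_{\square'})}.
\]
The box $\square'=\square$ contributes $G_{ii}(0)=1$. The remaining factors fall into four groups.
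\begin{itemize}
\item The factors $1-v=1-w_{\square'}/w_\square$ give $\Pi(\eta,\square)$.
\item The factors $e^{s/2r}$ give $\prod_je^{-(s_\square-\sigma_j)/2r}=e^{-s_\square/2}$, by~\eqref{eq:corners} and~\eqref{eq:roots}.
\item The denominators with $j\ne i$ give $\prod_{j\ne i}(1-\rho^{j-i})=r$.
\item The denominators with $j=i$ give
\[
\frac{\prod_{\square'\in(\eta^i)^+\setminus\square}(c_\square-c_{\square'})}{\prod_{\square'\in(\eta^i)^-}(c_\square-c_{\square'})}=\frac{\hk(\eta+\square)}{\hk(\eta)},
\]
by Kerov's formula for the Plancherel transition probabilities~\cite{Kerov}.
\end{itemize}
Multiplying these contributions, we get~\eqref{eq:step}.

\section{Closed formula for the insertion}\label{app:T}

Here we prove Lemma~\ref{lem:T}. We write $z$ for $\zeta$.

The series $\Xi_b=\sum_k\psi^k\xi_{b,k}$ has at infinity an expansion $-\sum_jf_j(\psi)z^{-j}$, over positive $j\equiv b$ modulo $r$. By the residue theorem $\cT(z^{j-1}dz)=f_je_j$. The equation $(1-z^r-\frac\psi rz\partial_z)\Xi_b=z^{r-b}$ gives $f_b=1$ and $f_{j+r}=(1+j\psi/r)f_j$. Hence $\cT(z^{j-1}dz)=\be_j$.

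We need two rules:
\begin{equation}\label{eq:rules}
\cT(\nabla\vartheta)=\Bigl[-\frac r\psi\cT(\vartheta)\Bigr]_+,\qquad \cT(dG)=-\frac r\psi\cT(G\,dx_0)\quad\text{for }G\in z\,\mathbb C[z].
\end{equation}
The first is integration by parts, using $\partial_{x_0}\xi_{b,k}=r\xi_{b,k+1}$. For $G=z^j$ the second is the recursion for $\be_j$.

Extend $\cT$ linearly over $\psi^{\pm1}$. By~\eqref{eq:Phi} and the first rule,
\[
\cT(\Phi)=\Bigl[\frac{\cT(e^{-r\Delta/\psi}\,y\,dx)}{\cS(r\epsilon\hbar/\psi)}\Bigr]_+-\cT(y_0\,dx_0).
\]
Apply the second rule to $G=e^{-r\Delta/\psi}y$, coefficientwise in $t$. It gives
\[
\cT(e^{-r\Delta/\psi}\,y\,dx)=-\psi I',\qquad I'\coloneqq\frac1r\sum_{k\ge0}(-\epsilon)^k\,\cT\bigl(e^{(z^r-P)/\psi}P^k\,dP\bigr).
\]
At $t=0$ this says $\cT(y_0dx_0)=-\psi e_r$. So it remains to prove that $I'=I$.

Fix $k$. Put $s=z^r$, and let $\Theta$ be a primitive of $s^ke^{-s/\psi}$. The form in the $k$-th summand of $I'$ is $e^{s/\psi}d\Theta(P)$. Expand it in $P_1,\dots,P_{r-1}$. The constant term gives $\frac1r\cT(s^kds)=\be_{r(k+1)}$, which matches the term $m=0$ of~\eqref{eq:I}.

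For $m\ge1$ and $K=|\nu|$, the term $P_{\nu_1}\cdots P_{\nu_m}/m!$ is multiplied by
\[
e^{s/\psi}d\bigl(z^K\Theta^{(m)}(s)\bigr)=dG-\psi^{-1}G\,ds,\qquad G=z^K(\partial_s-\psi^{-1})^{m-1}s^k.
\]
By~\eqref{eq:rules}, $\frac1r\cT$ sends this form to $-\psi^{-1}\cT(G\,dz/z)$. Put $N=-\psi^{-1}-K/r$, and write $N^{\underline i}=N(N-1)\cdots(N-i+1)$. Then $\cT(z^Ks^i\,dz/z)=\be_{K+ri}=(-\psi)^iN^{\underline i}\,\be_K$. By the Chu--Vandermonde identity,
\[
-\frac1\psi\cT\Bigl(G\frac{dz}z\Bigr)=(-\psi)^{k-m}\,\be_K\sum_{j=0}^k\binom kj(m-1)^{\underline j}\,N^{\underline{k-j}}=(-\psi)^{k-m}(N+m-1)^{\underline k}\,\be_K.
\]
Since $-\psi(N+m-i)=1+(K/r-m+i)\psi$, this is the corresponding term of~\eqref{eq:I}. Lemma~\ref{lem:T} is proved.

\end{document}
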